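\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\begin{document}
\title{Strong Szeg\H{o} limit theorems for invertible operators with almost periodic diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For operators with almost periodic diagonals, the strong Szeg\H{o} limit theorem is known for products of exponentials in weighted Wiener algebras. We prove it for all invertible operators of index zero in a Krein algebra, with arbitrary frequencies. The Szeg\H{o} constant becomes a product of two nilsequences of step two, which in general are not almost periodic. We also give necessary and sufficient conditions for the classical form of the asymptotics. For the almost Mathieu operator they reduce to the convergence of one explicit series.
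\end{abstract}

\section{Introduction}
We study the determinants of large finite sections of an operator on $l^2(\sZ)$ whose diagonals are almost periodic. We first fix the notation and review what is known.

\paragraph{Projections and sections.}
Let $(\delta_j)$ be the standard basis of $l^2(\sZ)$, and let $U_k\delta_j:=\delta_{j+k}$. For $-\infty\le m<n\le\infty$, let $P_{m,n}$ be the orthogonal projection onto the closed span of the $\delta_j$ with $m\le j<n$. Put $P:=P_{0,\infty}$, $Q:=I-P$ and $P_n:=P_{0,n}$. A bounded operator $A$ has matrix entries $A(i,j)$, main diagonal $D(A)$ and sections $A_{m,n}:=P_{m,n}AP_{m,n}$, which act on $\im P_{m,n}$. We write $T(A):=A_{0,\infty}$. In a formula containing both $m$ and $n$, the symbol $o(1)$ refers to $n-m\to\infty$, uniformly in $m$.

The Schatten classes are denoted by $\cC_p$ and their norms by $\|\cdot\|_p$. Here $\cC_\infty$ is the ideal of compact operators, and $1/p+1/p'=1$.

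\paragraph{Sequences and algebras.}
Set $\sT:=\sR/\sZ$, $e(x):=e^{2\pi ix}$ and $e_\xi(n):=e(n\xi)$, and let $\|\xi\|$ be the distance from $\xi$ to $\sZ$. The algebra $AP(\sZ)$ of almost periodic sequences is the closed span of the $e_\xi$ in $l^\infty(\sZ)$. The mean value of $a\in AP(\sZ)$ is $M(a)$.

Let $\Xi$ be a subgroup of $\sT$ and $\beta$ a weight on $\Xi$ such that
\begin{equation}\label{weight}
1\le\beta(\xi+\eta)\le\beta(\xi)\beta(\eta),\qquad \inf_{\xi\ne0}\beta(\xi)\|\xi\|>0 .
\end{equation}
Fix $s\in[0,1]$, and put $w(k):=(1+k)^s$ for $k\ge0$ and $w(k):=(1+|k|)^{1-s}$ for $k<0$. The weighted Wiener algebra $\cR$ consists of the operators
\[
A=\sum_{k\in\sZ,\,\xi\in\Xi}c_{k,\xi}\,e_\xi U_k\qquad\text{with}\qquad \|A\|_\cR:=\sum w(k)\beta(\xi)|c_{k,\xi}|<\infty .
\]

\paragraph{Szeg\H{o} theorems for Toeplitz matrices.}
The model for our results is Widom's block version \cite{Wid} of the strong Szeg\H{o} theorem; see also \cite{BS}.

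\begin{theo}[Szeg\H{o}--Widom]\label{tSW}
Let $a$ be a bounded matrix function on the circle with $\sum|k|\,\|a_k\|^2<\infty$ whose Toeplitz operator $T(a)$ is Fredholm of index zero. Then there is a $G\neq0$ such that the block Toeplitz matrices $T_n(a)$ satisfy $\det T_n(a)/G^n\to\det T(a)T(a^{-1})$.
\end{theo}

For positive scalar symbols the smoothness condition is sharp, as follows from Ibragimov's theorem \cite{Ibr}.

\paragraph{Szeg\H{o} theorems for almost periodic diagonals.}
Roch and Silbermann \cite{RS} extended the first Szeg\H{o} theorem and its distributive versions to almost periodic diagonals, and they asked for an extension of the strong theorem. Ehrhardt, Roch and Silbermann \cite{ERS} obtained one along distinguished subsequences, using the method of \cite{Ehr}. Ehrhardt and Zhou \cite{EZ} gave it the following uniform form.

\begin{theo}[\cite{ERS,EZ}]\label{tEZ}
Let $A=e^{C_1}\cdots e^{C_r}$ with $C_i\in\cR$. Then there are $G\ne0$ and $E_\pm\in AP(\sZ)$ such that
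\begin{equation}\label{classical}
\det A_{m,n}=G^{\,n-m}\bigl(E_+(m)E_-(n)+o(1)\bigr).
\end{equation}
\end{theo}

We call (\ref{classical}) the {\em classical form} of the asymptotics. The same papers contain abstract versions, again for products of exponentials, in which $G^{n-m}$ is replaced by the exponential of a trace. Examples in \cite{ERS} show that the arithmetic condition in (\ref{weight}) cannot simply be dropped. For the almost Mathieu operator $H$, formula (\ref{classical}) is obtained in \cite{EZ} for $A=z-H$ when the frequency is not a Liouville number and $|z|$ is large. Its validity for all $z$ outside the spectrum is reduced there to a conjecture on inverse closedness. Related trace formulas for ergodic operators are due to Kirsch and Pastur \cite{KP}.

\paragraph{About this paper.}
Our main result, Theorem \ref{tmain}, has the hypotheses of Theorem \ref{tSW} and no others. Let $A$ be invertible with almost periodic diagonals, let $\ind T(A)=0$, and suppose that
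\begin{equation}\label{krein}
\sup_n\sum_{i<n\le j}\bigl(|A(i,j)|^2+|A(j,i)|^2\bigr)<\infty .
\end{equation}
Other pairs of Schatten classes are allowed as well. Then
\begin{equation}\label{main}
\det A_{m,n}=\exp\Bigl(\,\sum_{j=m}^{n-1}a(j)\Bigr)\bigl(\nu_+(m)\nu_-(n)+o(1)\bigr),
\end{equation}
where $a$ is almost periodic and $\nu_\pm$ are two-step nilsequences. Under (\ref{krein}) one can take $\Rea a=D(\log|A|)$. The proof uses the determinant line bundle of the half-line sections of $A$, a construction which goes back to Quillen \cite{Qui} and Segal and Wilson \cite{SW}. It is prepared in Section \ref{s2} and carried out in Section \ref{s3}.

Section \ref{s4} asks when $a$ can be taken constant. Theorem \ref{tcrit} characterizes the classical form. Theorem \ref{twiener} replaces the product of exponentials in Theorem \ref{tEZ} by invertibility and index zero, with $\nu_\pm$ in place of $E_\pm$. Example \ref{ex} shows that nilsequences are then unavoidable, even for smooth band operators with Diophantine frequencies.

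Section \ref{s5} treats special cases. For positive operators, (\ref{krein}) is necessary for the classical form with $E_\pm$ bounded away from zero. For the almost Mathieu operator we find the exact arithmetic condition, for every irrational frequency and every $z$ outside the spectrum. Finally we add the second order term to two limit theorems of \cite{RS}.

Non-invertible operators are not treated. As in Theorem \ref{tSW}, the amplitude in (\ref{main}) may vanish identically, and then (\ref{main}) is only an upper estimate. Theorem \ref{tmain} says exactly when this happens.

\section{Preliminaries}\label{s2}
\subsection{A Krein algebra}
Let $\Omega$ be a compact abelian group with a homomorphism $\sZ\to\Omega$ of dense range. The image of $n$ is denoted by $n$ again. Every non-empty open set contains a set of integers with bounded gaps. We regard $C(\Omega)$ as a subalgebra of $AP(\sZ)$. The default choice of $\Omega$ is the Bohr compactification, for which $C(\Omega)=AP(\sZ)$.

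If all diagonals of a bounded operator $A$ lie in $C(\Omega)$, then $n\mapsto U_{-n}AU_n$ extends to a bounded, weakly continuous family $(A_\omega)_{\omega\in\Omega}$ with $A_{\omega+1}=U_{-1}A_\omega U_1$. For $1\le p\le\infty$, let $\cK_p$ be the set of these operators for which
\[
PA_\omega Q\in\cC_p\quad\text{and}\quad QA_\omega P\in\cC_{p'}\qquad\text{for all }\omega\in\Omega .
\]

\begin{prop}\label{pcont}
If $A\in\cK_p$, then $PA_\omega Q$ and $QA_\omega P$ are continuous functions of $\omega$ with values in $\cC_p$ and $\cC_{p'}$, respectively, and $A_\omega$ is $^*$-strongly continuous.
\end{prop}

\pf The functions $t_k(\omega):=\|P_{k,\infty}A_\omega Q\|_p+\|PA_\omega P_{-\infty,-k}\|_p$ are lower semicontinuous and decrease pointwise to $0$. Given $\varepsilon>0$, Baire's theorem yields a $k$ and a non-empty open set $V$ with $t_k\le\varepsilon$ on $V$. There is an $N$ such that for each $\omega$ one finds $0\le r,r'\le N$ with $\omega+r\in V$ and $\omega-r'\in V$. Up to a shift, $P_{k+N,\infty}A_\omega Q$ is a submatrix of $P_{k,\infty}A_{\omega+r}Q$, and $PA_\omega P_{-\infty,-k-N}$ is a submatrix of $PA_{\omega-r'}P_{-\infty,-k}$. So $t_{k+N}\le2\varepsilon$ on all of $\Omega$.

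Hence $PA_\omega Q$ is the uniform limit in $\cC_p$ of the continuous finite matrices $P_{0,k}A_\omega P_{-k,0}$. The other corner is treated by passing to $A^*$. Finally, each row and each column of $A_\omega$ consists of a diagonal entry and two rows or columns of shifted corners, so it is continuous in $l^2(\sZ)$. \qed

Together with lower semicontinuity, this shows that $\cK_2$ consists of the operators with diagonals in $C(\Omega)$ which satisfy (\ref{krein}). Also, $\cR$ is continuously embedded in $\cK_{1/s}$, since the corners of $e_\xi U_k$ have rank at most $|k|$. We shall often use that the product of a $\cC_p$-continuous function and a bounded $^*$-strongly continuous function is $\cC_p$-continuous.

\begin{prop}\label{palg}
$\cK_p$ is a Banach algebra under the norm
\[
\|A\|_{\cK}:=\|A\|+\sup_\omega\|PA_\omega Q\|_p+\sup_\omega\|QA_\omega P\|_{p'} .
\]
It is inverse closed in the bounded operators on $l^2(\sZ)$, hence closed under the holomorphic functional calculus. For $A,B\in\cK_p$, the function
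\begin{equation}\label{semi}
T(A_\omega B_\omega)-T(A_\omega)T(B_\omega)=PA_\omega QB_\omega P
\end{equation}
is $\cC_1$-continuous.
\end{prop}

\pf By strong continuity, $(AB)_\omega=A_\omega B_\omega$. The algebra property follows from $PABQ=PAP\cdot PBQ+PAQ\cdot QBQ$ and its analogue for the other corner. Completeness is clear, and the last assertion follows from H\"older's inequality.

Let $A$ be invertible. Lower bounds for $A$ and $A^*$ pass to strong limits, so the $A_\omega$ have uniformly bounded inverses. These are $^*$-strongly continuous, whence $(A^{-1})_\omega=A_\omega^{-1}$. Since $A_\omega$ commutes with $P$ modulo compact operators, $T(A_\omega)$ is Fredholm. From $T(A_\omega)\,PA_\omega^{-1}Q=-PA_\omega QA_\omega^{-1}Q$ we get $PA_\omega^{-1}Q\in\cC_p$. Similarly, $QA_\omega^{-1}P\in\cC_{p'}$. \qed

\subsection{The determinant line bundle}\label{ss22}
Call $A\in\cK_p$ {\em regular} if $A$ is invertible and $\ind T(A)=0$. Fix a regular $A$ and write $T_\omega:=T(A_\omega)$. An operator $X$ on $\im P$ is {\em admissible at} $\omega$ if it is invertible and $X-T_\omega\in\cC_1$. A {\em chart} is a family of admissible operators $X_\omega$ over an open subset of $\Omega$ such that $X_\omega-T_\omega$ is $\cC_1$-continuous and $X_\omega^{-1}$ is locally bounded. In a chart, $X_\omega^{-1}$ is $^*$-strongly continuous.

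\begin{prop}\label{pchart}
Every point of $\Omega$ lies in a chart $X_\omega=T_\omega+F$ with $F$ of finite rank.
\end{prop}

\pf Put $T'_\omega:=T(A_\omega^{-1})$. By (\ref{semi}), the integer
\[
\ind T_\omega=\tr(I-T'_\omega T_\omega)-\tr(I-T_\omega T'_\omega)
\]
depends continuously on $\omega$. It vanishes on $\sZ$, hence everywhere. Choose $F,F'$ of finite rank such that $T_\omega+F$ and $T'_\omega+F'$ are invertible at the given point. The two products of these operators are norm continuous in $\omega$. So they have bounded inverses near that point, and so has $T_\omega+F$. \qed

Let $\cL_\omega$ be the complex line spanned by symbols $[X]$, with $X$ admissible at $\omega$, subject to
\[
[X]=\det(Y^{-1}X)\,[Y].
\]
For two charts, $\det(Y_\omega^{-1}X_\omega)$ is continuous and non-zero. Hence $\cL=\cL(A)$ is a line bundle over $\Omega$ with local frames $[X_\omega]$.

If $Y$ is admissible at $\omega+n$ with $n\geq1$, we let $I_n\oplus Y$ act as the identity on $\im P_n$ and as $U_nYU_{-n}$ on $\im P_{n,\infty}$. This operator is admissible at $\omega$, and charts are mapped to charts in this way. So
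\[
\gamma:\cL_\omega\to\cL_{\omega+1},\qquad \gamma[I_1\oplus Y]:=[Y],
\]
is a continuous family of isomorphisms. Any line bundle over $\Omega$ with such a family will be called a {\em cocycle}.

We need two sections. The first one is the section
\[
s_+(\omega):=\det(X^{-1}T_\omega)\,[X]
\]
of $\cL$. It is independent of $X$, continuous, and non-zero exactly where $T_\omega$ is invertible.

For the second one, write $A_\omega=\left(\begin{smallmatrix}d&c\\ b&T_\omega\end{smallmatrix}\right)$ with respect to $\im Q\oplus\im P$. The operator $K(\omega,X):=cX^{-1}b\oplus(X-T_\omega)$ is of trace class and $\cC_1$-continuous in every chart. Moreover,
\begin{equation}\label{schur}
A_\omega+K(\omega,X)=
\begin{pmatrix}I&cX^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}d&0\\0&X\end{pmatrix}
\begin{pmatrix}I&0\\X^{-1}b&I\end{pmatrix}.
\end{equation}
Replacing $X$ by another admissible $Y$ multiplies the outer factors by unipotent operators in $I+\cC_1$ and the middle factor by $I\oplus X^{-1}Y$. Thus $A_\omega+K(\omega,Y)=V(A_\omega+K(\omega,X))V'$ with $V,V'\in I+\cC_1$, $\det V=1$ and $\det V'=\det(X^{-1}Y)$. Consequently,
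\[
\langle s_-(\omega),[X]\rangle:=\det\bigl(I+A_\omega^{-1}K(\omega,X)\bigr)
\]
defines a continuous section $s_-$ of the dual bundle $\cL^*$. By (\ref{schur}), it is non-zero exactly where $QA_\omega Q$ is invertible on $\im Q$.

\begin{prop}\label{pmult}
$(a)$ If $A$ and $B$ are regular, then so is $AB$, and $\cL(AB)$ is isomorphic to $\cL(A)\otimes\cL(B)$ as a cocycle.\\
$(b)$ If $C\in\cK_p$, then $e^C$ is regular, and $\cL(e^C)$ has a continuous nowhere vanishing section $\sigma$ with $\gamma\sigma(\omega)=e^{D(C)(\omega)}\sigma(\omega+1)$.\\
$(c)$ If $A\in\cK_2$ is regular, then $\cL(A)$ has a continuous Hermitian metric with $\|\gamma v\|=e^{D(\log|A|)(\omega)}\|v\|$ for $v\in\cL_\omega$.
\end{prop}

\pf $(a)$ By (\ref{semi}), a product of charts is a chart. The map $[X]\otimes[Y]\mapsto[XY]$ is well defined by the multiplicativity of the determinant, and it commutes with $\gamma$.

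$(b)$ Iterating (\ref{semi}) shows that $T(C_\omega^k)-T(C_\omega)^k$ is $\cC_1$-continuous with trace norm at most $k\|C\|_\cK^k$. So $e^{T(C_\omega)}$ is a global chart. Let $\sigma$ be its frame. The operators $Z:=T(C_\omega)$ and $Z':=0\oplus T(C_{\omega+1})$ differ by a finite rank operator with trace $C_\omega(0,0)$. The logarithmic derivative of $t\mapsto\det(e^{-tZ'}e^{tZ})$ is $\tr(Z-Z')$. Hence
\begin{equation}\label{exp}
\det(e^{-tZ'}e^{tZ})=e^{tD(C)(\omega)},
\end{equation}
and $t=1$ gives the assertion.

$(c)$ The algebra $\cK_2$ is closed under adjoints, so it contains $C:=\log|A|$. Put $\|[X]\|^2:=\det(e^{-2T(C_\omega)}X^*X)$. This determinant exists by $(b)$ and (\ref{semi}). It is positive, continuous in charts, and compatible with the relation defining $\cL_\omega$. Now apply (\ref{exp}) with $t=2$. \qed

\section{The strong Szeg\H{o} limit theorem}\label{s3}
\subsection{The invariant version}
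Fix any continuous Hermitian metric on $\cL$, and let $\|\gamma^n_\omega\|$ be the norm of $\gamma^n:\cL_\omega\to\cL_{\omega+n}$.

\begin{theo}\label{tinv}
Let $A\in\cK_p$ be regular. Then, as $n\to\infty$ and uniformly in $\omega\in\Omega$,
\[
\det(A_\omega)_{0,n}=\langle s_-(\omega+n),\gamma^ns_+(\omega)\rangle+o(\|\gamma_\omega^n\|).
\]
\end{theo}

\pf Cover $\Omega$ by finitely many compact sets, each inside a chart. Use them to choose $X$ admissible at $\omega$ and $Y$ admissible at $\omega+n$. Then $\|X^{-1}\|$, $\|[X]\|^{\pm1}$ and $\|[Y]\|^{\pm1}$ are bounded, and $X-T_\omega$ and $K(\omega+n,Y)$ stay in a fixed compact subset of $\cC_1$. We have $\gamma^n[X]=\Lambda[Y]$ with
\[
\Lambda:=\det\bigl((I_n\oplus Y)^{-1}X\bigr),
\]
so $|\Lambda|$ is comparable with $\|\gamma^n_\omega\|$. Put $K_n:=U_nK(\omega+n,Y)U_{-n}$ and $Z:=X^{-1}(T_\omega-X)$. We extend $Z$ and $X^{-1}$ by zero to $l^2(\sZ)$. By the definitions of $s_\pm$,
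\begin{equation}\label{e1}
\langle s_-(\omega+n),\gamma^ns_+(\omega)\rangle=\Lambda\det(I+Z)\det(I+A_\omega^{-1}K_n).
\end{equation}

With respect to $\im P_n\oplus\im P_{n,\infty}$, the operator $T(A_\omega+K_n)$ has a factorization of the form (\ref{schur}). Its middle factor is $(A_\omega)_{0,n}\oplus Y$, and its outer factors are unipotent finite rank perturbations of $I$. This gives the exact formula
\begin{equation}\label{e2}
\det(A_\omega)_{0,n}=\det\bigl((I_n\oplus Y)^{-1}T(A_\omega+K_n)\bigr)=\Lambda\det(I+Z+X^{-1}K_nP).
\end{equation}
The function $K\mapsto\det(I+K)$ is uniformly continuous on bounded subsets of $\cC_1$. Comparing (\ref{e1}) and (\ref{e2}), we therefore have to show that, uniformly in $\omega$,
\[
\|X^{-1}K_nP-A_\omega^{-1}K_n\|_1\to0\qquad\text{and}\qquad\|ZA_\omega^{-1}K_n\|_1\to0 .
\]
By compactness, $K_n$ is uniformly approximated in $\cC_1$ by $P_{n-k,n+k}K_nP_{n-k,n+k}$ with $k$ large and fixed. So it suffices to prove, for $x:=A_\omega^{-1}\delta_j$, that
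\begin{equation}\label{e3}
\|X^{-1}\delta_j-x\|\to0\quad\text{and}\quad\|Zx\|\to0\qquad\text{uniformly as }j\to+\infty .
\end{equation}

We have $x=U_jA_{\omega+j}^{-1}\delta_0$, and the vectors $A_\omega^{-1}\delta_0$ form a compact set. Hence the part of $x$ to the left of $j/2$ tends to zero uniformly. Thus $Qx\to0$, and $(X-T_\omega)Px\to0$ because $X-T_\omega$ stays in a compact subset of $\cC_1$. This gives $Zx\to0$. It also gives $XPx=PA_\omega x+o(1)=\delta_j+o(1)$, and (\ref{e3}) follows. \qed

\subsection{Theta sequences}
Let $\Theta$ be the closed $^*$-subalgebra of $l^\infty(\sZ)$ generated by $AP(\sZ)$, by the sequences $e(cn^2)$ with $c\in\sR$, and by the sequences $f(nx+y_0)$. Here $x,y_0\in\sR^d$, and $f:\sR^d\to\sC$ is any continuous function with
\[
f(y+k)=e(k\cdot Sy)f(y)\qquad(k\in\sZ^d)
\]
for some integer matrix $S$. The elements of $\Theta$ are two-step nilsequences (see \cite{HK}), but we only use the definition just given.

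\begin{prop}\label{pnormal}
For each cocycle $(\cL,\gamma)$ there are an $a\in C(\Omega)$ and a continuous Hermitian metric with the following properties. The map $\gamma_0:=e^{-a}\gamma$ is isometric, and $n\mapsto\langle s(n),\gamma_0^nv\rangle$ belongs to $\Theta$ for all $v\in\cL_0$ and all continuous sections $s$ of $\cL^*$.
\end{prop}

\pf First let $\Omega$ be a Lie group. Then $\Omega=\sT^d\times\sZ/N\sZ$, and the image of $N$ is $(x,0)$ for some $x\in\sR^d$. Line bundles on $\sT^d$ are classified by their Chern classes. So the restriction of $\cL$ to $\sT^d\times\{0\}$ is isomorphic to
\[
\cL_S:=(\sR^d\times\sC)\big/\bigl((y,z)\sim(y+k,\,e(k\cdot Sy)z),\ k\in\sZ^d\bigr)
\]
for some integer matrix $S$. The map $(y,z)\mapsto(y+x,e(y\cdot Sx)z)$ respects the equivalence relation. It differs from $\gamma^N$ by a non-vanishing function on $\sT^d$, which can be written as $e(l\cdot y)e^{a(y)}$ with $l\in\sZ^d$ and $a\in C(\sT^d)$. Put $a:=0$ on the other components of $\Omega$. Then
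\[
\gamma_0^N(y,z)=\bigl(y+x,\,e(y\cdot(Sx+l))z\bigr).
\]
Transport the metric $|z|$ to the other components by $\gamma_0,\dots,\gamma_0^{N-1}$. This makes $\gamma_0$ isometric.

Let $v=(0,1)$ and $c:=x\cdot(Sx+l)$. For $0\le r<N$, the section $s\circ\gamma_0^r$ of $\cL_S^*$ is given by a continuous function $f_r$ with $f_r(y+k)=e(-k\cdot Sy)f_r(y)$. For $n\equiv r$ mod $N$ we obtain
\[
\langle s(n),\gamma_0^nv\rangle=e\bigl(cj(j-1)/2\bigr)f_r(jx),\qquad j:=(n-r)/N .
\]
The right-hand side makes sense for all $n$ and lies in $\Theta$. Multiply it by the indicator of the residue class and sum over $r$.

For general $\Omega$, realize $\cL$ as the range of a continuous idempotent matrix function and $\gamma$ as a continuous matrix function. Both can be uniformly approximated by trigonometric polynomials, and these factor through a Lie quotient $\pi:\Omega\to\Omega'$. Since nearby idempotents have isomorphic ranges, there is a cocycle $(\cL',\gamma')$ over $\Omega'$ such that $\cL\cong\pi^*\cL'$ and $\gamma/\pi^*\gamma'$ is a function close to $1$, hence an exponential. Every section of $\cL^*$ is a finite $C(\Omega)$-linear combination of sections pulled back from $\Omega'$. So the first case applies. \qed

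\subsection{The limit theorem}
\begin{theo}[Strong Szeg\H{o} limit theorem]\label{tmain}
Let $1\le p\le\infty$, and let $A\in\cK_p$ be invertible with $\ind T(A)=0$. Then there are $a\in AP(\sZ)$ and $\nu_\pm\in\Theta$ such that
\[
\det A_{m,n}=\exp\Bigl(\,\sum_{j=m}^{n-1}a(j)\Bigr)\bigl(\nu_+(m)\nu_-(n)+o(1)\bigr).
\]
The sequences $|\nu_\pm|$ are almost periodic. One has $\nu_+(m)\ne0$ if and only if $A_{m,\infty}$ is invertible, and $\nu_-(n)\neq0$ if and only if $A_{-\infty,n}$ is invertible. Moreover:\\[1mm]
$(a)$ If $p=2$, one can choose $a$ with $\Rea a=D(\log|A|)$.\\[1mm]
$(b)$ If $A=e^{C_1}\cdots e^{C_r}$ with $C_i\in\cK_p$, one can choose $a=D(C_1+\dots+C_r)$ and $\nu_\pm\in AP(\sZ)$. This case includes all invertible self-adjoint $A\in\cK_p$.
\end{theo}

\pf Apply Proposition \ref{pnormal} to $\cL(A)$, and let $v_n:=\gamma_0^nv$ for a unit vector $v\in\cL_0$. Define $\nu_\pm$ by
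\[
s_+(m)=\nu_+(m)v_m,\qquad\nu_-(n):=\langle s_-(n),v_n\rangle .
\]
Then $\nu_-$ and $\overline{\nu_+}$ lie in $\Theta$, and $|\nu_\pm(n)|=\|s_\pm(n)\|$. Since $\gamma^{n-m}v_m=\exp(\sum_{j=m}^{n-1}a(j))\,v_n$, the formula is Theorem \ref{tinv} with $\omega=m$. The zeros of $s_\pm$ were determined in Section \ref{ss22}.

One may add to $a$ any {\em coboundary} $u(\cdot+1)-u$ with $u\in C(\Omega)$, because the factors $e^{u(m)}$ and $e^{-u(n)}$ can be absorbed into $\nu_\pm$. Comparing our metric with that of Proposition \ref{pmult}\,$(c)$ shows that $\Rea a-D(\log|A|)$ is a real coboundary. This proves $(a)$.

For $(b)$, let $v_n$ be the values of the global frame furnished by Proposition \ref{pmult}\,$(a),(b)$. An invertible self-adjoint $A$ is an exponential in $\cK_p$, since a logarithm is holomorphic near its spectrum. \qed

\section{Versions with a constant growth rate}\label{s4}
\subsection{A criterion for the classical form}
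\begin{prop}\label{prigid}
Let $(\cL,\gamma)$ be a cocycle, $s\ne0$ a continuous section of $\cL^*$, and $v_n:=\gamma^nv$ with $0\neq v\in\cL_0$. Suppose that
\[
\langle s(n),v_n\rangle=E(n)+o(1+\|v_n\|)\qquad(n\to\infty)
\]
with $0\ne E\in AP(\sZ)$. Then $\cL$ has a continuous nowhere vanishing section $\sigma$ with $\gamma\sigma(\omega)=\zeta\sigma(\omega+1)$ for a constant $\zeta$ of modulus $1$.
\end{prop}

\pf For small $\varepsilon>0$, the sets $\{n:\|s(n)\|\ge\varepsilon\}$ and $\{n:|E(n)|\ge\varepsilon\}$ have bounded gaps. For $n\geq0$, the hypothesis bounds $\|v_n\|$ from above on the first set and from below on the second. The quotients $\|v_{n+1}\|/\|v_n\|$ are bounded above and below, so both bounds extend to all $n\ge0$. In particular, $\langle s(n),v_n\rangle-E(n)\to0$.

Choose $\zeta$ with $|\zeta|=1$ such that the sequence $\zeta^{-n}E(n)$ has mean value $\mu\ne0$. Consider the sections
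\[
\tau_N(\omega):=\frac1N\sum_{j=0}^{N-1}\zeta^{-j}s(\omega+j)\circ\gamma^j
\]
of $\cL^*$. Mean values of almost periodic sequences are attained uniformly, so
\[
\limsup_{k\to\infty}|\langle\tau_N(k),v_k\rangle-\zeta^k\mu|\to0\qquad(N\to\infty).
\]
Each half-line of integers is dense in $\Omega$. Hence $(\tau_N)$ is a uniform Cauchy sequence, and its limit $\tau$ satisfies $\langle\tau(k),v_k\rangle-\zeta^k\mu\to0$. By density again, $\tau$ vanishes nowhere and $\tau(\omega+1)\circ\gamma=\zeta\tau(\omega)$. Let $\sigma$ be the dual section. \qed

\begin{theo}\label{tcrit}
Let $A\in\cK_p$ be invertible, and suppose that $T(A)$ and at least one of the operators $A_{-\infty,k}$ are invertible. The following are equivalent:\\[1mm]
$(a)$ $\det A_{0,n}/G^n-E(n)\to0$ for some $G\ne0$ and some $0\ne E\in AP(\sZ)$;\\[1mm]
$(b)$ formula $(\ref{classical})$ holds with some $G\ne0$ and $E_\pm\in AP(\sZ)$ such that $E_+(0)\ne0$ and $E_-\ne0$;\\[1mm]
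$(c)$ $\cL(A)$ has a continuous nowhere vanishing section $\sigma$ with $\gamma\sigma(\omega)=G\sigma(\omega+1)$ for some $G\neq0$.\\[1mm]
If $A=e^{C_1}\cdots e^{C_r}$ with $C_i\in\cK_p$ and $c:=D(C_1+\dots+C_r)$, they are also equivalent to\\[1mm]
$(d)$ the sums $\sum_{j=0}^{n-1}(c(j)-M(c))$ are bounded,\\[1mm]
and then one can take $G=e^{M(c)}$.
\end{theo}

\pf To get $(b)$ from $(c)$, express $s_\pm$ in Theorem \ref{tinv} in terms of $\sigma$. Clearly $(b)$ implies $(a)$. If $(a)$ holds, then by Theorem \ref{tinv} we can apply Proposition \ref{prigid} to $\gamma/G$, $s=s_-$ and $v=s_+(0)$. This gives $(c)$.

For a product of exponentials, Proposition \ref{pmult} turns $(c)$ into the existence of a non-vanishing $h\in C(\Omega)$ with
\[
h(\omega+1)=h(\omega)e^{c(\omega)-\log G}.
\]
By the Gottschalk--Hedlund theorem \cite{GH}, $(d)$ holds if and only if $c-M(c)=u(\cdot+1)-u$ with $u\in C(\Omega)$. In this case take $h=e^u$.

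Conversely, given $h$, consider the function on $\sR$ which equals $h(n)e^{t(c(n)-\log G)}$ at $n+t$, for $0\le t\le1$. It is continuous, almost periodic and bounded away from zero. By Bohr's theorem on mean motion \cite{JT}, its continuous logarithm is the sum of a linear and a bounded function. Evaluation at the integers gives $(d)$. \qed

\subsection{Operators in weighted Wiener algebras}
\begin{theo}\label{twiener}
Let $A$ be invertible in $\cR$ with $\ind T(A)=0$. Then Theorem $\ref{tmain}$ holds with a constant $a$, that is,
\[
\det A_{m,n}=G^{\,n-m}\bigl(\nu_+(m)\nu_-(n)+o(1)\bigr).
\]
If $\beta(n\xi)^{1/n}\to1$ for all $\xi\in\Xi$, as for polynomial weights, it suffices that $A\in\cR$ be invertible on $l^2(\sZ)$ with $\ind T(A)=0$.
\end{theo}

\pf Let $\Omega$ be the dual group of the discrete group $\Xi$. If $a=\sum a_\xi e_\xi$ with $\sum\beta(\xi)|a_\xi|<\infty$, then $\sum_{\xi\ne0}a_\xi e_\xi/(e(\xi)-1)$ converges absolutely by (\ref{weight}). So $a-M(a)$ is a coboundary. It therefore suffices to find the function $a$ of Proposition \ref{pnormal} in $l^1(\Xi,\beta)$.

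Finite sums are dense in $\cR$. Hence $A=e^CB$, where $C\in\cR$ and $B$ is a finite sum which is invertible in $\cR$. Then $B$ is regular, and $D(C)\in l^1(\Xi,\beta)$. By Proposition \ref{pmult} we need only treat $B$.

Let $\Xi_0$ be the group generated by the frequencies of $B$, and let $\Omega_0=\sT^d\times\sZ/N\sZ$ be its dual. Deleting from $B^{-1}$ all frequencies outside $\Xi_0$ yields an inverse of $B$ again, so there are none. The maximal ideal space of $l^1(\Xi_0,\beta)$ is the set of homomorphisms $\omega:\Xi_0\to\sC\setminus\{0\}$ with $|\omega|\le\beta$. It is a tube $\Omega_0+iK$ with $K\subset\sR^d$ compact and convex, and $0\in K$.

For such $\omega$, the substitution $e_\xi\mapsto\omega(\xi)e_\xi$ is a continuous homomorphism from the elements of $\cR$ with frequencies in $\Xi_0$ into the bounded operators. The image $B_\omega$ of $B$ is thus invertible. It is also an entire function of $\omega$. So it remains invertible on a tube $W=\Omega_0+iK'$ with $K'\supset K$ open and convex, and $\ind T(B_\omega)=0$ on $W$. The charts $T(B_\omega)+F$ now extend $\cL(B)$ and $\gamma$ holomorphically to $W$.

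The identity component of $W$ is a Stein manifold which retracts to $\sT^d$. Holomorphic line bundles on it are classified by their Chern classes \cite{Hor}. So the isomorphism with $\cL_S$ in the proof of Proposition \ref{pnormal} can be chosen holomorphic, with $y$ complex. The resulting function $a$ is holomorphic on $W$, a neighborhood of the maximal ideal space. By the holomorphic functional calculus in several variables \cite{Hor}, $a\in l^1(\Xi_0,\beta)$.

For the last assertion we show that $A$ is invertible in $\cR$. This is a standard argument; compare \cite{BK}. By the assumption on $\beta$, the maximal ideal space of $l^1(\sZ\times\Xi,w\beta)$ is $\sT\times\Omega$. The operator function
\[
(t,\omega)\mapsto\sum c_{k,\xi}\,e(kt)\,\omega(\xi)\,e_\xi U_k=e_tA_\omega e_{-t}
\]
is invertible at each point of this space. By the theorem of Bochner, Phillips and Allan \cite{BP,All}, the norms of the Fourier coefficients of its inverse $e_tA_\omega^{-1}e_{-t}$ are $w\beta$-summable. These coefficients are $c'_{k,\xi}e_\xi U_k$, where the $c'_{k,\xi}$ are the Fourier coefficients of the diagonals of $A^{-1}$. So $A^{-1}\in\cR$. \qed

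Quadratic phases occur already for $A=e_\alpha I$, where $\det A_{0,n}=e(\alpha n(n-1)/2)$. They could be absorbed by allowing products of almost periodic factors. In the next example even that is impossible. The obstruction is a Chern class, as it is for the eigensections studied in \cite{Az}.

\begin{example}\label{ex}\rm
Let $\alpha\in\sT^2$ be Diophantine. Let $\Pi(\omega)$, $\omega\in\sT^2$, be a smooth rank one orthogonal projection on $\sC^2$ whose range is a non-trivial line bundle $\cN$. Translations are homotopic to the identity, so there is a smooth partial isometry $W(\omega)$ from $\cN_\omega$ onto $\cN_{\omega+\alpha}$. On $l^2(\sZ,\sC^2\oplus\sC)$ consider the unitary operator
\[
(x_j,y_j)_j\mapsto\bigl(W((j-1)\alpha)x_{j-1}+(I-\Pi(j\alpha))x_j,\ y_{j+1}\bigr)_j .
\]
Assign the indices $3j,3j+1,3j+2$ to $(y_j,x_j^2,x_j^1)$ in the domain and to $(x_j^1,x_j^2,y_j)$ in the range. This gives a unitary band operator $A$ on $l^2(\sZ)$. It belongs to an algebra $\cR$ with a polynomial weight.

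Choose a unit vector $v_0\in\cN_0$, put $v_{j+1}:=W(j\alpha)v_j$, and let $t(j)$ be the first coordinate of $v_j$. We may arrange that $t(0)\ne0$. The section $A_{2,3n+1}$ consists of the blocks $1,\dots,n-1$, the columns $x_0^1,y_n$ and the rows $y_0,x^1_n$. Use orthonormal bases $v_j,v_j^\perp$ of $\sC^2$ in the full blocks. Then each row and column has at most one non-zero entry, and
\[
\det A_{2,3n+1}=\pm\overline{t(0)}\,t(n).
\]
The same description shows that $A_{2,\infty}$ and $A_{-\infty,1}$ are invertible. In particular, $A$ is regular.

Suppose that Theorem \ref{tmain} held for $A$ with almost periodic $\nu_\pm$. Squaring would give
\[
t(n)^2=g(0)\cdots g(n-1)\,(E(n)+o(1))
\]
with $g^{\pm1},E\in AP(\sZ)$ and $E\ne0$. Pull $\cN^{\otimes2}$ back to the Bohr compactification, and apply Proposition \ref{prigid} with $\gamma=g^{-1}W^{\otimes2}$ and with the square of the first coordinate as $s$. It follows that the pull-back is trivial. By approximation, $\cN^{\otimes2}$ becomes trivial on some Lie quotient above $\sT^2$, hence on a torus which maps homomorphically onto $\sT^2$. Such a map is injective on $H^2(\cdot\,;\sZ)$, whereas $c_1(\cN^{\otimes2})\neq0$. This is a contradiction. \qed
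\end{example}

\section{Special cases}\label{s5}
\subsection{An Ibragimov-type theorem}
No smoothness is assumed in the following result.

\begin{theo}\label{tpos}
Let $A$ be a bounded, positive and invertible operator with almost periodic diagonals. The following are equivalent:\\[1mm]
$(a)$ there are $G,C>0$ with $C^{-1}\le\det A_{m,n}/G^{n-m}\le C$ for all $m<n$;\\[1mm]
$(b)$ $A$ satisfies $(\ref{krein})$, and the sums $\sum_{j=0}^{n-1}(c(j)-M(c))$ with $c:=D(\log A)$ are bounded;\\[1mm]
$(c)$ formula $(\ref{classical})$ holds with almost periodic $E_\pm$ which are bounded away from zero.
\end{theo}

\pf Assume $(a)$. For $m<k<n$ put $Z:=A_{k,n}^{-1/2}P_{k,n}AP_{m,k}A_{m,k}^{-1/2}$. Then
\[
C^{-3}\le\frac{\det A_{m,n}}{\det A_{m,k}\det A_{k,n}}=\det(I-Z^*Z)\le e^{-\|Z\|_2^2}.
\]
Hence $\|P_{k,n}AP_{m,k}\|_2^2\le3\|A\|^2\log C$, which gives (\ref{krein}).

Whenever (\ref{krein}) holds, Theorem \ref{tmain}\,$(b)$ applies with $a=c$. All compressions of all $A_\omega$ are invertible, so $s_\pm$ have no zeros and $\nu_\pm$ are bounded away from zero. Thus $(a)$ implies $(b)$. If $(b)$ holds, then $c-M(c)$ is a coboundary, and $(c)$ follows. Finally, $(c)$ gives $(a)$ for large $n-m$, and positivity gives it for bounded $n-m$. \qed

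\subsection{Almost Mathieu operators}
Let $\lambda>0$, $\theta\in\sR$, and let $\alpha$ be irrational with continued fraction approximants $p_j/q_j$. Consider
\[
(H_{\alpha,\theta}x)_n:=x_{n+1}+x_{n-1}+2\lambda\cos2\pi(n\alpha+\theta)\,x_n .
\]
The coupling constant in \cite{RS} is our $2\lambda$. The spectrum $\Sigma$ of $H=H_{\alpha,\theta}$ does not depend on $\theta$. With $\kappa$ the density of states measure, set
\[
\Delta(z):=\exp\int\log|z-t|\,d\kappa(t).
\]
By the Thouless formula, $\log\Delta$ is the Lyapunov exponent.

\begin{theo}\label{tamo}
Let $z\in\sC\setminus\Sigma$ and $A:=z-H$. If
\begin{equation}\label{series}
\sum_j\frac{q_{j+1}}{q_j}\Bigl(\frac{\lambda}{\Delta(z)}\Bigr)^{q_j}<\infty,
\end{equation}
then $(\ref{classical})$ holds with $|G|=\Delta(z)$ and non-zero $E_\pm\in AP(\sZ)$. If the series diverges and $z$ is not an eigenvalue of $T(H)$, then there are no $G\ne0$ and $0\ne E\in AP(\sZ)$ with $\det A_{0,n}/G^n-E(n)\to0$.
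\end{theo}

Put $b(\alpha):=\limsup q_j^{-1}\log q_{j+1}$. Then (\ref{series}) holds if $\Delta(z)>\lambda e^{b(\alpha)}$ and fails if $\Delta(z)<\lambda e^{b(\alpha)}$. We shall see that $\Delta(z)>\lambda$. So for $b(\alpha)=0$, which covers all non-Liouville and some Liouville numbers, the classical form holds for every $z\notin\Sigma$, including the spectral gaps. For $b(\alpha)=\infty$ the series always diverges. The same exponent $b(\alpha)$ governs the spectral transition in \cite{AYZ}.

\medskip
\pf {\em Step 1: Reduction to a cohomological equation.} Let $\ell(t)$ be a holomorphic branch of $\log(z-t)$ near $\Sigma$, so that $A=e^{\ell(H)}$. Put $f_\alpha(\theta):=\ell(H_{\alpha,\theta})(0,0)$. Then $D(\ell(H))(n)=f_\alpha(\theta+n\alpha)$ and $\Rea\hat f_\alpha(0)=\log\Delta(z)$.

The operators $A_{-\infty,k}$ are Fredholm of index zero. By constancy of the Wronskian, a solution of $Hx=zx$ which is square summable at $-\infty$ is unique up to a factor, and it cannot vanish at two consecutive points. So $A_{-\infty,k}$ is invertible for some $k$, and likewise $A_{k,\infty}$ is invertible for some $k$. By Theorems \ref{tmain}\,$(b)$ and \ref{tcrit} with $\Omega=\sT$, it remains to show that (\ref{series}) holds if and only if
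\begin{equation}\label{uk}
u_k:=\frac{\hat f_\alpha(k)}{e(k\alpha)-1}\quad(k\ne0),\qquad u_0:=0,
\end{equation}
are the Fourier coefficients of a continuous function.

\medskip
{\em Step 2: Dependence on the frequency.} The union over $\theta$ of the spectra of $H_{\alpha',\theta}$ is continuous in $\alpha'$ in the Hausdorff metric \cite{AMS}. So for all $\alpha'$ near $\alpha$, we can define $f_{\alpha'}$ by a Cauchy integral over one contour which keeps a fixed distance from these spectra. For small $\delta>0$, conjugating by $\operatorname{diag}(e^{\pm\delta n})$ and allowing $|\operatorname{Im}\theta|\le\delta$ changes $H_{\alpha',\theta}$ by $O(\delta)$ in norm. Hence the $(0,n)$ and $(n,0)$ entries of the resolvents on the contour are $O(e^{-\delta|n|})$, uniformly in this strip.

The potentials for $\alpha$ and $\alpha'$ differ at $n$ by $O(|n|\,|\alpha-\alpha'|)$. The resolvent identity therefore gives $f_\alpha-f_{\alpha'}=O(|\alpha-\alpha'|)$ in the strip. These functions are holomorphic, so
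\begin{equation}\label{lip}
|\hat f_\alpha(k)|\le Ce^{-\delta|k|},\qquad|\hat f_\alpha(k)-\hat f_{\alpha'}(k)|\le C|\alpha-\alpha'|e^{-\delta|k|}.
\end{equation}

\medskip
{\em Step 3: Rational frequencies.} Let $p/q=p_j/q_j$ with $j$ large, and let $H(\theta,\varphi)$ be the $q\times q$ Bloch matrices of $H_{p/q,\theta}$. Summing the diagonal of $\ell(H_{p/q,\theta})$ over a period gives
\begin{equation}\label{bloch}
q\sum_m\hat f_{p/q}(mq)e(mq\theta)=\int_0^1\tr\ell(H(\theta,\varphi))\,d\varphi .
\end{equation}
By Chambers' formula (see \cite{AMS}), the integrand is a continuous logarithm of
\[
\det(z-H(\theta,\varphi))=\Psi_j-2\lambda^q\cos2\pi q\theta-2\cos2\pi\varphi,
\]
where $\Psi_j$ is independent of $\theta$ and $\varphi$. Since $q|\alpha-p/q|\to0$, formulas (\ref{lip}) and (\ref{bloch}) yield
\begin{equation}\label{mahler}
\int_0^1\!\!\int_0^1\log|\Psi_j-2\lambda^q\cos2\pi x-2\cos2\pi\varphi|\,dx\,d\varphi=q\log\Delta(z)+o(1).
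\end{equation}
By Jensen's formula, used as in \cite{Her}, the left-hand side is at least $q\log\max(1,\lambda)$. So $\Delta\ge\max(1,\lambda)$ on the connected set $\sC\setminus\Sigma$. The inequality is strict, because $\log\Delta$ is harmonic and not constant there.

Now (\ref{mahler}) gives $|\Psi_j|+2\lambda^q+2\ge\Delta^q(1+o(1))$. Hence $(1+\lambda^q)/|\Psi_j|\to0$, and (\ref{mahler}) improves to $|\Psi_j|=\Delta^q(1+o(1))$. Put $\rho_j:=\lambda^q/\Psi_j$ and, with the principal logarithm,
\[
F_j(x):=\int_0^1\log\bigl(1-2\rho_j\cos2\pi x-2\Psi_j^{-1}\cos2\pi\varphi\bigr)\,d\varphi .
\]
By (\ref{bloch}), $q\hat f_{p/q}(mq)=\hat F_j(m)$ for $m\ne0$. The function $F_j$ is holomorphic and uniformly bounded on $|e(x)|^{\pm1}\le1/|4\rho_j|$. Together with an expansion of the logarithm in $\rho_j$, this gives
\begin{equation}\label{Fm}
|\hat F_j(m)|\le C|4\rho_j|^{|m|},\qquad\hat F_j(\pm1)=-\rho_j(1+o(1)).
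\end{equation}

\medskip
{\em Step 4: Small denominators.} Let $t_j$ be the $j$th term in (\ref{series}). By (\ref{lip}), the $u_k$ with $\|k\alpha\|\ge1/|2k|$ are absolutely summable. Call the other $k\neq0$ resonant. By Legendre's theorem, a resonant $k$ has the form $k=mq_j$ with
\[
\|k\alpha\|=|k|\,|\alpha-p_j/q_j|,\qquad\frac{|m|}{2q_{j+1}}\le\|k\alpha\|\le\frac{|m|}{q_{j+1}} .
\]
Each $j$ accounts for only finitely many resonant $k$, so we may assume that $j$ is large. Then (\ref{lip}) gives
\[
u_k=\frac{\hat F_j(m)}{q_j(e(k\alpha)-1)}+O(e^{-\delta|k|}).
\]
By (\ref{Fm}), the first term is $O(t_j|4\rho_j|^{|m|-1})$, and for $m=\pm1$ its modulus is comparable with $t_j$. Thus (\ref{series}) implies $\sum|u_k|<\infty$.

Conversely, let (\ref{uk}) be the Fourier coefficients of a continuous function. Let $J$ be the set of large $j$ with $q_{j+1}\ge3q_j$. We have $\sum_{j\notin J}t_j<\infty$ since $\lambda<\Delta$. For $j\in J$, the number $q_j$ is resonant with $m=1$. As the $u_k$ are bounded, so are the $t_j$. Since $\sum|\rho_j|<\infty$, the $u_k$ with $|k|\notin\{q_j:j\in J\}$ are absolutely summable. The remaining coefficients therefore form a lacunary Fourier series of a continuous function. By Sidon's theorem \cite{Kat}, such a series converges absolutely. Hence $\sum_{j\in J}t_j<\infty$. \qed

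\subsection{The first Szeg\H{o} limit theorem and its distributive version}
The sequence $(A_{0,n})$ is {\em stable} if its members have uniformly bounded inverses for large $n$. Its {\em stability spectrum} is the set of $z$ for which $(z-A_{0,n})$ is not stable. In \cite{RS}, the partial limits of $\det A_{0,n}/\det A_{0,n-1}$ are determined for stable sequences, and $\tr f(A_{0,n})$ is computed up to $o(n)$. In the Krein algebra both results can be sharpened.

\begin{theo}
Let $A\in\cK_p$.\\[1mm]
$(a)$ Let $(A_{0,n})$ be stable, and put $g(\omega):=1/(QA_\omega Q)^{-1}(-1,-1)$. Then $g$ is continuous and $\det A_{0,n}/(g(1)\cdots g(n))$ has a non-zero limit.\\[1mm]
$(b)$ Let $f$ be holomorphic near the stability spectrum. Then there is a $b\in AP(\sZ)$ with
\[
\tr f(A_{0,n})=\sum_{j=0}^{n-1}f(A)(j,j)+b(n)+o(1).
\]
\end{theo}

\pf $(a)$ The operators $T(A)$, $A$ and $QA_\omega Q$ are $^*$-strong limits of shifts of the $A_{0,n}$. For $QA_\omega Q$, shift by $-n$ along a net $n\to+\infty$ which converges to $\omega$ in $\Omega$. By stability, these limits are invertible with uniformly bounded inverses, and the inverses of the shifted sections converge to them $^*$-strongly.

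So $A$ is regular, $s_+(0)\ne0$, and $s_-$ has no zeros. Define a continuous function $\tilde g$ by $s_-(\omega+1)\circ\gamma=\tilde g(\omega+1)s_-(\omega)$. Theorem \ref{tinv} gives
\[
\det A_{0,n}=\tilde g(1)\cdots\tilde g(n)\bigl(\langle s_-(0),s_+(0)\rangle+o(1)\bigr).
\]
By Cramer's rule, $\det A_{0,n-1}/\det A_{0,n}$ is the last diagonal entry of $A_{0,n}^{-1}$. Letting $n\to\omega$ shows that $\tilde g=g$.

$(b)$ Let $z$ lie on a contour around the stability spectrum. For large $n$, this contour encloses the eigenvalues of $A_{0,n}$, and $(z-A_{0,n})^{-1}$ is uniformly bounded on it. With $R:=(z-A)^{-1}\in\cK_p$ we have
\[
R_{0,n}-(z-A_{0,n})^{-1}=(z-A_{0,n})^{-1}P_n\bigl(AQR+AP_{n,\infty}R\bigr)P_n .
\]
The trace of the first summand tends to $\tr((z-T(A))^{-1}PAQRP)$. Along a net $n\to\omega$ as above, the trace of the second one tends to
\[
b(\omega,z):=\tr\bigl((z-QA_\omega Q)^{-1}QA_\omega PR_\omega Q\bigr),
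\]
which is continuous in $(\omega,z)$. By compactness of $\Omega$, the second trace equals $b(n,z)+o(1)$. All these traces are uniformly bounded. Multiply by $f(z)$, integrate over the contour, and use dominated convergence. \qed

\begin{thebibliography}{99}
\bibitem{All} G. R. Allan, Ideals of vector-valued functions. Proc. London Math. Soc. (3) 18 (1968), 193--216.
\bibitem{AYZ} A. Avila, J. You, Q. Zhou, Sharp phase transitions for the almost Mathieu operator. Duke Math. J. 166 (2017), 2697--2718.
\bibitem{AMS} J. Avron, P. van Mouche, B. Simon, On the measure of the spectrum for the almost Mathieu operator. Comm. Math. Phys. 132 (1990), 103--118.
\bibitem{Az} A. Azimifard, A Chern-class obstruction to measurable eigensections of analytic quasi-periodic bundle cocycles. arXiv:2609.29577.
\bibitem{BK} R. Balan, I. Krishtal, An almost periodic noncommutative Wiener's lemma. J. Math. Anal. Appl. 370 (2010), 339--349.
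\bibitem{BP} S. Bochner, R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings. Ann. of Math. 43 (1942), 409--418.
\bibitem{BS} A. B\"ottcher, B. Silbermann, Analysis of Toeplitz Operators. 2nd ed., Springer, 2006.
\bibitem{Ehr} T. Ehrhardt, A new algebraic approach to the Szeg\H{o}--Widom limit theorem. Acta Math. Hungar. 99 (2003), 233--261.
\bibitem{ERS} T. Ehrhardt, S. Roch, B. Silbermann, The strong Szeg\H{o}--Widom limit theorem for operators with almost periodic diagonals. J. Funct. Anal. 260 (2011), 30--75.
\bibitem{EZ} T. Ehrhardt, Z. Zhou, Asymptotics of determinants for finite sections of operators with almost periodic diagonals. arXiv:1811.09892.
\bibitem{GH} W. H. Gottschalk, G. A. Hedlund, Topological Dynamics. Amer. Math. Soc., 1955.
\bibitem{Her} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. Comment. Math. Helv. 58 (1983), 453--502.
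\bibitem{Hor} L. H\"ormander, An Introduction to Complex Analysis in Several Variables. 3rd ed., North-Holland, 1990.
\bibitem{HK} B. Host, B. Kra, Analysis of two step nilsequences. Ann. Inst. Fourier 58 (2008), 1407--1453.
\bibitem{Ibr} I. A. Ibragimov, A theorem of Gabor Szeg\H{o}. Mat. Zametki 3 (1968), 693--702.
\bibitem{JT} B. Jessen, H. Tornehave, Mean motions and zeros of almost periodic functions. Acta Math. 77 (1945), 137--279.
\bibitem{Kat} Y. Katznelson, An Introduction to Harmonic Analysis. 3rd ed., Cambridge Univ. Press, 2004.
\bibitem{KP} W. Kirsch, L. A. Pastur, On the analogues of Szeg\H{o}'s theorem for ergodic operators. Sb. Math. 206 (2015), 93--119.
\bibitem{Qui} D. Quillen, Determinants of Cauchy--Riemann operators over a Riemann surface. Funct. Anal. Appl. 19 (1985), 31--34.
\bibitem{RS} S. Roch, B. Silbermann, Szeg\H{o} limit theorems for operators with almost periodic diagonals. Oper. Matrices 1 (2007), 1--29; arXiv:math/0603322.
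\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type. Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{Wid} H. Widom, Asymptotic behavior of block Toeplitz matrices and determinants II. Adv. Math. 21 (1976), 1--29.
\end{thebibliography}
\end{document}
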